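\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\SUM}{\mathrm{SUM}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\XOR}{\mathrm{XOR}}
\newcommand{\ol}{\overline}

\title{The SUM-complexity\\ of the complement of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{SUM-circuit} multiplies a vector by a fixed Boolean matrix using only additions.
If subtraction is allowed, a matrix and its complement are essentially equally hard.
Jukna and Sergeev asked how far apart they can be when it is not.
For $n\times n$ matrices, the largest known ratio was $n^{1/4-o(1)}$.

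We answer the question up to a factor of $\log n$.
We construct a random matrix $M$ such that
\begin{itemize}
\item the complement of $M$ has a SUM-circuit of size $O(n)$ and depth three;
\item every SUM-circuit for $M$, of any depth, has size $\Omega(n^2/\log^2 n)$, whereas $O(n^2/\log n)$ suffices for all matrices;
\item the lower bound persists if arbitrary non-negative coefficients and a small constant relative error are allowed.
\end{itemize}
We also show that such a separation is impossible when the small circuit has depth two.

The ones of $M$ have a cheap \emph{cover} by large rectangles, so the proof has to exploit the difference between a cover and a \emph{partition}.
It does so by adapting the ``excessive probability'' argument that Gavinsky introduced for the inevitable intersection problem.
\end{abstract}

\section{Introduction}

Computing many sums of subsets of the same $n$ numbers is one of the oldest problems of circuit complexity.
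The subsets are the rows of a Boolean $n\times n$ matrix $A$, and partial sums may be shared among the rows.
The minimum number of wires in a circuit that performs the task using only additions is denoted by $\SUM(A)$.
Such a circuit works over every commutative semigroup, since each input reaches each output at most once.
Lupanov~\cite{Lup} proved that $\SUM(A)=O(n^2/\log n)$ for every $A$, even in depth two.

Let $\ol A$ be the \emph{complement} of $A$, in which zeros and ones are exchanged.
Each of its sums is the total of all inputs minus the corresponding sum of $A$.
Over a group, therefore, complementation costs $O(n)$ additional operations.
In their monograph, Jukna and Sergeev~\cite[Problem~7.20]{JS} ask what it costs without subtraction:
\begin{quote}
How large can the ratio $\SUM(A)/\SUM(\ol A)$ be?
\end{quote}
Apart from degenerate cases, in which $\ol A$ has zero rows, Lupanov's bound limits the ratio to $O(n/\log n)$.

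For circuits made of OR-gates the analogous question is well understood.
A construction of Katz~\cite{Katz} gives the ratio $\Omega(n/\log^3n)$, and Sergeev~\cite{Ser} found explicit matrices with ratio $n^{1-o(1)}$.
These results do not carry over to SUM-circuits, because the small circuits there count the same input many times.
Sparsity does not help either: Kulikov, Mikhailin, Mokhov and Podolskii~\cite{KMMP} showed that a matrix with $z$ zeros has SUM-complexity $O(n+z)$.
The best previous answer that we know of is $n^{1/4-o(1)}$, given in a 2021 supplement to the monograph~\cite{JS21}.
It combines known separations between rectangle partition numbers with the bounds for Kronecker products due to Find et al.~\cite{FGJKKK}.

We study a random matrix $M$ that is put together as follows:
\begin{itemize}
\item each entry of $M$ is the value of a fixed function $f$ on a word of constant length;
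\item each symbol of that word is read from a small random table, at a place determined by the row and the column;
\item $f=0$ has short certificates that exclude one another;
\item $f=1$ has short certificates too, but they overlap.
\end{itemize}
The third property makes $\ol M$ easy for SUM-circuits.
The fourth makes $M$ easy for OR-circuits, and this rules out the classical lower bound method of Nechiporuk, Mehlhorn and Pippenger~\cite{Nec,Meh,Pip}, which applies to both models alike.
Lower bounds for general linear circuits cannot be used either, as $M$ is easy once subtraction is available.

Gavinsky~\cite{Gav} met a similar obstacle in communication complexity, in a search problem whose inputs are covered by a few monochromatic rectangles.
He observed that every large monochromatic rectangle creates an excess of a certain statistic, and that in a random instance no large rectangle can offset it.
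A partition must reproduce the global value of the statistic, so it cannot consist of large rectangles only.
We apply this idea to rectangles whose sides are as short as $O(\log n)$, and combine it with a decomposition of circuits into such rectangles.

The other ingredients have the following origins.
The function $f$ is a variant of the pointer function of G\"o\"os, Pitassi and Watson~\cite{GPW}.
That such functions resist non-negative combinations of short conjunctions is in essence known from~\cite{GJPW}; see also~\cite{GJ}.
Viewing a rectangle as such a combination goes back to~\cite{GLMWZ}, where the rectangles are far denser than ours.
The peeling step in Lemma~\ref{l:peel} is familiar from Siegel's hashing scheme~\cite{Sie}.
Building a linear-size circuit around a random core of side $\sqrt n$ is a device used in~\cite{FGJKKK}.

We prove that $\SUM(\ol M)=O(n)$ and $\SUM(M)=\Omega(n^2/\log^2n)$ (cf.~Corollary~\ref{c:gap}).
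The ratio in the question of Jukna and Sergeev can thus be as large as $\Omega(n/\log^2 n)$.
In depth two, where a circuit is a partition of a bipartite graph into bicliques, $M$ attains Lupanov's bound up to a constant factor, while $\ol M$ needs only $O(n^{1+\varepsilon})$ wires.
We do not close the remaining factor of $\log n$ in unbounded depth, and our matrices are not explicit.

\section{Preliminaries}

We put $[n]=\{1,\dots,n\}$ and take logarithms to base $2$.
A \emph{rectangle} is a set $X\times Y\subseteq[n]\times[n]$.
It is a \emph{$1$-rectangle} of a Boolean matrix if all its entries are ones.
The \emph{mass} of a non-negative matrix is the sum of its entries.
Inequalities between matrices are entry-wise.

\begin{claim}[Hoeffding~\cite{Hoe}]\label{c:hoe}
If $S$ is a sum of at most $m$ independent $\{0,1\}$-valued random variables, then for every $\Delta>0$,
\[
\Pr\bigl[\,|S-\mathbf E[S]|>\Delta\,\bigr]\le 2\exp(-2\Delta^2/m).
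\]
\end{claim}

The \emph{width} of a non-negative vector $p\neq0$ is $w(p)=\|p\|_1/\|p\|_\infty$, and $w(0)=0$.
Width does not change under positive scaling and is at most the size of the support.

\begin{claim}\label{c:width}
Non-negative vectors satisfy $w(p+q)\le w(p)+w(q)$.
If $w(p)\ge s$ for a positive integer $s$, then $p$ is a non-negative combination of indicator vectors of $s$-element subsets of its support.
\end{claim}

\begin{proof}
The first part holds because $\|p+q\|_\infty\ge\max\{\|p\|_\infty,\|q\|_\infty\}$.
For the second, the coordinates of $sp/\|p\|_1$ lie in $[0,1]$ and add up to $s$.
The vertices of the polytope of such vectors are the indicators of $s$-element sets.
\end{proof}

\subsection*{Linear circuits}

A \emph{monotone circuit} is a directed acyclic graph with non-negative real coefficients on its wires.
It has $n$ input nodes of in-degree zero, one per column, and $n$ output nodes of out-degree zero, one per row.
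Its \emph{size} is the number of wires and its \emph{depth} is the length of a longest path.
It \emph{computes} the matrix $W$ in which $W(x,y)$ is the sum, over the paths from input $y$ to output $x$, of the product of the coefficients along the path.

Suppose that all coefficients equal $1$, and let $A$ be a Boolean matrix.
The circuit is a \emph{SUM-circuit} for $A$ if $W=A$, and an \emph{OR-circuit} for $A$ if $W$ and $A$ have the same support.
The minimum sizes are $\SUM(A)$ and $\OR(A)$.
A subscript $d$ restricts the depth to at most $d$.

\subsection*{The matrix}

Fix an even constant $k\ge48$ and let $N=k^2$.
Constants in asymptotic notation may depend on $k$.
There are $N$ \emph{cells} $(i,j)\in[k]\times[k]$, and the cells with first coordinate $i$ form \emph{block} $i$.
The alphabet $\Sigma$ consists of a \emph{blank}, a \emph{mark}, and the \emph{lists} $p\in[k]^k$.
A \emph{word} $z\in\Sigma^N$ assigns a symbol to each cell.
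A \emph{subcube of codimension $d$} is the set of all words that have prescribed symbols in $d$ given cells.

\begin{definition}[The function $f$]
Block $j$ \emph{wins} in a word $z$ if it consists of $k-1$ blanks and one list $p$, and for every $i\ne j$ the cell $(i,p_i)$ holds a mark.
Let $f(z)=0$ if some block wins, and $f(z)=1$ otherwise.
\end{definition}

\begin{definition}[The matrix $M$]
Let $Q=\lfloor n^{12/N}\rfloor$.
For each cell $c$ choose, uniformly and independently, an \emph{address map} $a_c\colon[n]\to[Q]$ and a \emph{table} $g_c\colon[Q]\times[Q]\to\Sigma$.
For $x,y\in[n]$, let $Z(x,y)$ be the word whose symbol in cell $c$ is $g_c(a_c(x),a_c(y))$.
Put
\[
M(x,y)=f(Z(x,y)).
\]
\end{definition}

\section{Our argument}

Consider first the easy side.
Any $2k$ address maps together take at most $\sqrt n$ values.
A condition on $2k$ cells of $Z(x,y)$ therefore defines a $\sqrt n\times\sqrt n$ matrix with repeated rows and columns, and such a matrix has a circuit of size $O(n)$.
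The event $f=0$ is a disjoint union of constantly many such conditions, so $\ol M$ is easy.

Now suppose that $M$ has a small SUM-circuit.
We will see that nearly all ones of $M$ can then be partitioned, at least fractionally, into $1$-rectangles with sides of length $s=\Theta(\log n)$ (cf.~Lemma~\ref{l:circ}).
By choosing its rows and columns with care, such a rectangle can control some cells of $Z(x,y)$.
It cannot control more than half of them, however, and in the remaining cells the symbols look uniformly random.
So we may think of a rectangle as a mixture of subcubes of codimension at most $N/2$ on which $f=1$.

To see why these subcubes cannot form a partition, take a word with one mark in each block and blanks elsewhere.
Turning any of its marks into a suitable list makes that block win.
A subcube that contains the word must therefore prescribe all its marks.
The subcube leaves at least $N/2$ of the $N-k$ blank cells free, so it also contains more than half of the words obtained by adding one more mark.
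But a word with an additional mark arises in this way from \emph{two} words, as either mark of the crowded block can be regarded as the new one.
If the words with $k$ marks are covered once, then on average the words with $k+1$ marks are covered more than once.

This surplus does no harm to a cover.
In a partition something has to compensate for it, and no $s\times s$ rectangle can (cf.~Lemma~\ref{l:rect}).
A constant fraction of the matrix is thus left to be computed in pieces of area $O(s^2)$, which takes $\Omega(n^2/s^2)$ wires.

\section{The SUM-complexity of $M$}

We begin with the properties of $f$.
The function $e$ in the second part measures the surplus described above.

\begin{lemma}\label{l:f}
\begin{enumerate}
\item[(a)] The set $f^{-1}(0)$ is a disjoint union of subcubes of codimension at most $2k$.
The set $f^{-1}(1)$ is a union of such subcubes.
\item[(b)] There is a function $e\colon\Sigma^N\to[-N/2,N/2]$ that vanishes on $f^{-1}(0)$ and satisfies
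\[
\sum_{z\in\Sigma^N}e(z)<0
\qquad\text{and}\qquad
\sum_{z\in C}e(z)\ge0
\]
for every subcube $C\subseteq f^{-1}(1)$ of codimension at most $N/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A winning block has no mark, while every other block has one, so at most one block wins.
The event that a given block wins with given contents is a subcube of codimension $2k-1$.
These subcubes are pairwise disjoint and their union is $f^{-1}(0)$.

Let $f(z)=1$.
If every block of $z$ has a mark, then prescribing one mark per block forces $f=1$.
Otherwise prescribe the contents of some block $j$ without marks, after which no other block can win.
If block $j$ consists of $k-1$ blanks and a list $p$, also prescribe the symbol in one cell $(i,p_i)$, $i\neq j$, that does not hold a mark.
Again $f=1$ is forced.

(b) Among the words without lists, let $U_1$ consist of those with exactly one mark in each block.
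Let $U_2$ consist of those with exactly two marks in one block and exactly one in each of the others.
Both sets lie in $f^{-1}(1)$, and
\[
|U_1|=k^k,\qquad |U_2|=k\binom k2k^{k-1}=\frac{N-k}2\cdot k^k .
\]
Put $e=-N/2$ on $U_1$, $e=1$ on $U_2$, and $e=0$ elsewhere.
Then $\sum_z e(z)=-k^{k+1}/2$.

Let $C\subseteq f^{-1}(1)$ have codimension at most $N/2$.
If $C$ misses $U_1$, there is nothing to prove, so let $z\in C\cap U_1$.
Replacing a mark of $z$ by a list that points to the other marks gives a word with $f=0$.
Hence $C$ prescribes every marked cell of $z$, and $z$ is the only word of $U_1$ in $C$.
At least $N/2$ cells are not prescribed, and all of them are blank in $z$.
Putting a mark into any one of them gives a word of $C\cap U_2$.
So $|C\cap U_2|\ge N/2$, as required.
\end{proof}

Next we show that a small set of rows or columns has few coincidences among its addresses.

\begin{lemma}\label{l:peel}
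Let $s=O(\log n)$.
With probability $1-o(1)$, every $X\subseteq[n]$ with $|X|\le s$ can be split into at most $2^N$ parts, on each of which at least $3N/4$ of the maps $a_c$ are injective.
\end{lemma}

\begin{proof}
Call a cell $c$ \emph{private} for $x\in X$ if $a_c(x)\ne a_c(x')$ for all $x'\in X\setminus\{x\}$.
We first show that, with probability $1-o(1)$, every non-empty set of at most $s$ elements has an element with at least $3N/4$ private cells.

Suppose that a set $X$ of size $j\le s$ has no such element.
Then more than $jN/4$ pairs $(x,c)$ with $x\in X$ are not private.
Call $(x,c)$ a \emph{repeat} if $a_c(x)=a_c(x')$ for some smaller $x'\in X$.
At least half of the non-private pairs are repeats.
If we reveal the addresses in increasing order of $x$, each pair is a repeat with conditional probability at most $s/Q$.
Summing over $X$ and over the set of repeats, we bound the probability of failure by
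\[
\sum_{j=1}^{s}\Bigl(n\cdot2^N\cdot(s/Q)^{N/8}\Bigr)^j=o(1),
\]
since $Q^{N/8}=\Theta(n^{3/2})$.

Now remove the elements of $X$ one by one.
Each time, take an element with at least $3N/4$ private cells in the current set, and record the set of these cells.
Group the elements according to the recorded set.
If $x$ and $x'$ are in the same group and $x$ was removed first, then $a_c(x)\ne a_c(x')$ for every recorded cell $c$.
\end{proof}

For a real matrix $W$, define
\[
E(W)=\sum_{x,y}W(x,y)\cdot e(Z(x,y)).
\]
For a rectangle $R$, we write $E(R)$ for the value of $E$ on its indicator matrix.

\begin{lemma}\label{l:rect}
For every constant $\eta>0$ there is an integer $s=\Theta(\log n)$ such that, with probability $1-o(1)$, every $s\times s$ $1$-rectangle $R$ of $M$ satisfies
\[
E(R)\ge-\eta s^2 .
\]
\end{lemma}

In other words, even rectangles of logarithmic side are too large to compensate for the surplus.
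This plays the role of the rectangle lemma of~\cite{Gav}.

\begin{proof}
Let $\theta=\eta/(N4^N|\Sigma|^N)$ and $s=\lceil2\theta^{-2}\log n\rceil$.
Fix address maps that satisfy the conclusion of Lemma~\ref{l:peel}.

Call $(X,Y,F)$ \emph{admissible} if $X,Y\subseteq[n]$ have at most $s$ elements each, and $F$ is a set of cells such that $a_c$ is injective on $X$ and on $Y$ for every $c\in F$.
For such a triple and a word $z$, let
\begin{align*}
h(z)&=\bigl|\{(x,y)\in X\times Y: Z(x,y)=z\}\bigr|,\\
\pi(z)&=|\Sigma|^{-|F|}\cdot\bigl|\{(x,y)\in X\times Y: Z(x,y)\text{ agrees with $z$ outside }F\}\bigr|.
\end{align*}
Condition on the tables $g_c$ for $c\notin F$.
This determines $\pi(z)$.
For $c\in F$, different entries of $X\times Y$ read different places of $g_c$.
The restrictions of the words $Z(x,y)$ to $F$ are therefore independent and uniform.So $h(z)$ is a sum of at most $s^2$ independent indicators, with expectation $\pi(z)$.
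By Claim~\ref{c:hoe}, the inequality
\begin{equation}\label{e:close}
|h(z)-\pi(z)|\le\theta s^2
\end{equation}
fails with probability at most $2\exp(-2\theta^2s^2)\le2\exp(-4s\log n)$.
There are at most $(n+1)^{2s}2^N|\Sigma|^N$ choices of $X$, $Y$, $F$ and $z$.
With probability $1-o(1)$, then, \eqref{e:close} holds for all of them, and we assume that it does.

Let $R$ be an $s\times s$ $1$-rectangle.
Splitting both sides by Lemma~\ref{l:peel} cuts $R$ into at most $4^N$ rectangles $X\times Y$.
Each of them belongs to an admissible triple $(X,Y,F)$ with $|F|\ge N/2$.
Fix one such triple, and partition $\Sigma^N$ into subcubes according to the symbols outside $F$.
These subcubes have codimension at most $N/2$, and $\pi$ is constant on each of them.
For a subcube $C$ of this partition there are two cases.
\begin{itemize}
\item If $C\subseteq f^{-1}(1)$, then $\sum_{z\in C}e(z)\pi(z)\ge0$ by Lemma~\ref{l:f}(b).
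\item Otherwise $C$ contains a word $z_0$ with $f(z_0)=0$.
As $R$ is a $1$-rectangle, $h(z_0)=0$.
By~\eqref{e:close} we have $\pi\le\theta s^2$ on $C$, so $\sum_{z\in C}e(z)\pi(z)\ge-\frac N2|C|\theta s^2$.
\end{itemize}
Summing over $C$ and using~\eqref{e:close} once more, we obtain
\[
E(X\times Y)=\sum_ze(z)h(z)\ge\sum_ze(z)\pi(z)-\frac N2|\Sigma|^N\theta s^2\ge-N|\Sigma|^N\theta s^2 .
\]
Adding up the at most $4^N$ parts of $R$ completes the proof.
\end{proof}

The last lemma passes from circuits to rectangles.
The classical argument~\cite{Nec,Meh,Pip} cuts a circuit at the wires where the number of inputs involved first becomes large.
We need the resulting pieces to be large on both sides, so we collect several such wires into each piece.

\begin{lemma}\label{l:circ}
Let a monotone circuit of size $L$ compute a matrix $W$ with entries in $[0,1]$, and let $s\ge2$ be an integer.
Then $W=W_1+W_2$, where $W_1$ is a non-negative combination of indicator matrices of $s\times s$ rectangles contained in the support of $W$, and $W_2$ is non-negative and has mass at most $sn+3s^2L$.
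If the circuit has depth at most two, the mass of $W_2$ can be made at most $sL$.
\end{lemma}

\begin{proof}
Replace the nodes of in-degree greater than two by binary trees, and absorb the nodes of in-degree one into the coefficients.
This leaves at most $L$ gates, each with two children.
Every node $v$ computes a linear form with a non-negative coefficient vector $p_v$, and every non-zero row of $W$ is a positive multiple of some $p_v$.
Call $v$ \emph{heavy} if $w(p_v)\ge s$, and \emph{light} otherwise.
Inputs are light.

For each heavy gate $v$ we construct a non-negative vector $P_v$ such that
\begin{equation}\label{e:piece}
s\le w(P_v)<3s
\qquad\text{and}\qquad
p_v=P_v+\sum_u\lambda_up_u ,
\end{equation}
where the $\lambda_u$ are non-negative and $u$ ranges over heavy gates strictly below $v$.
To do so we maintain an identity $p_v=P+(\text{a non-negative combination of vectors of heavy gates})$.
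Initially $P=0$ and the combination is the single term $p_v$.
As long as $w(P)<s$, the combination is non-empty, because $w(p_v)\ge s$.
Choose one of its terms and express it through the two children of its gate.
Add the contributions of light children to $P$, and leave those of heavy children in the combination.
The process ends because the circuit is acyclic.
By Claim~\ref{c:width}, one step increases $w(P)$ by less than $2s$.
The final value of $P$ therefore satisfies~\eqref{e:piece}.

By induction along a topological order, the vector of every heavy gate is a non-negative combination of the vectors $P_u$.
Hence
\[
W=W_0+\sum_{u\text{ heavy}}c_uP_u^{\mathsf T},
\]
where the $c_u$ are non-negative vectors indexed by the rows, and $W_0$ consists of the rows of $W$ that have width less than $s$.
The mass of $W_0$ is at most $sn$.

The entries of $c_uP_u^{\mathsf T}$ are at most $1$, so its mass is at most $w(c_u)\,w(P_u)$.
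If $w(c_u)<s$, this is less than $3s^2$.
Let $W_2$ be the sum of $W_0$ and all such terms.
In each remaining term both vectors have width at least $s$.
By Claim~\ref{c:width}, that term is a non-negative combination of $s\times s$ rectangles within its support.
These terms make up $W_1$.

For depth two, return to the original circuit.
Each middle node and each direct wire contributes a term $cP^{\mathsf T}$ with entries at most $1$, and $W$ is the sum of these terms.
Both $w(c)$ and $w(P)$ are at most the number of wires that belong to the term.
If one of them is less than $s$, the mass of the term is at most $s$ times that number.
Put these terms into $W_2$ and the others into $W_1$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{t:main}
For every even $k\ge48$ there is $\delta>0$ such that the following holds with probability $1-o(1)$.
\begin{enumerate}
\item[(i)] $\SUM_3(\ol M)=O(n)$, \ $\SUM_2(\ol M)=O(n^{1+24/k})$ and $\OR_3(M)=O(n)$.
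\item[(ii)] Every monotone circuit that computes a matrix $W$ with $(1-\delta)M\le W\le M$ has size $\Omega(n^2/\log^2n)$.
If its depth is at most two, it has size $\Omega(n^2/\log n)$.
\end{enumerate}
\end{theorem}

The theorem has the following consequence for the question of Jukna and Sergeev.

\begin{corollary}\label{c:gap}
For every $\varepsilon>0$ and all sufficiently large $n$, there is a Boolean $n\times n$ matrix $M$ with
\begin{align*}
\SUM(\ol M)&=O(n), & \SUM(M)&=\Omega(n^2/\log^2n),\\
\SUM_2(\ol M)&=O(n^{1+\varepsilon}), & \SUM_2(M)&=\Theta(n^2/\log n).
\end{align*}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} with an even $k\ge\max\{48,24/\varepsilon\}$ and $W=M$.
The upper bound on $\SUM_2(M)$ is Lupanov's~\cite{Lup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) These bounds hold for every choice of the addresses and tables.
Let $C$ be a subcube that prescribes a set $I$ of at most $2k$ cells.
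Split $[n]$ into classes according to the tuple $(a_c(x))_{c\in I}$.
There are at most $Q^{2k}\le n^{24/k}\le\sqrt n$ classes, and whether $Z(x,y)\in C$ depends only on the classes of $x$ and $y$.

Create a node for each class of columns and a node for each class of rows.
Wire every input to the node of its class, and the node of every class of rows to the outputs in that class.
Join a class of columns to a class of rows when the corresponding words lie in $C$.
This circuit has depth three and at most $3n$ wires.
It has one path from $y$ to $x$ if $Z(x,y)\in C$, and none otherwise.
Joining the classes of columns directly to the outputs gives a circuit with the same property, depth two, and at most $n+n^{1+24/k}$ wires.

Now combine these circuits, sharing the inputs and outputs, over the constantly many subcubes of Lemma~\ref{l:f}(a).
The disjoint subcubes that form $f^{-1}(0)$ give SUM-circuits for $\ol M$.
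The subcubes that cover $f^{-1}(1)$ give an OR-circuit for $M$.

(ii) First we estimate the global value of $E$.
Define $\gamma>0$ by
\[
|\Sigma|^{-N}\sum_ze(z)=-2\gamma .
\]
As $e$ vanishes on $f^{-1}(0)$, we have $E(M)=\sum_{x,y}e(Z(x,y))$.
For any fixed addresses, every word $Z(x,y)$ is uniformly distributed, so the expectation of $E(M)$ is $-2\gamma n^2$.
Given the addresses, the words of two different entries are independent unless they read the same place of some table.
Over the choice of the addresses, this happens with probability at most $N/Q$.
The variance of $E(M)$ is therefore $O(n^2+n^4/Q)=o(n^4)$.
By Chebyshev's inequality,
\[
E(M)\le-\gamma n^2
\]
with probability $1-o(1)$.
Assume that this holds, together with the conclusion of Lemma~\ref{l:rect} for $\eta=\gamma/4$.
Let $s$ be the integer given by that lemma.

Put $\delta=\gamma/(2N)$.
Suppose that a monotone circuit of size $L$ computes $W$, where $(1-\delta)M\le W\le M$.
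Since $|e|\le N/2$,
\begin{equation}\label{e:global}
E(W)\le E(M)+\frac N2\cdot\delta n^2\le-\frac34\gamma n^2 .
\end{equation}
Write $W=W_1+W_2$ as in Lemma~\ref{l:circ}.
The rectangles that make up $W_1$ are $s\times s$ $1$-rectangles of $M$, and the mass of $W_1$ is at most $n^2$.
By Lemma~\ref{l:rect},
\begin{equation}\label{e:local}
E(W_1)\ge-\frac14\gamma n^2 .
\end{equation}
From~\eqref{e:global} and~\eqref{e:local} we get $E(W_2)\le-\gamma n^2/2$, so the mass of $W_2$ is at least $\gamma n^2/N$.
Consequently
\[
sn+3s^2L\ge\frac{\gamma n^2}N ,
\]
and in depth two $sL\ge\gamma n^2/N$.
Both claims follow, as $s=\Theta(\log n)$.
\end{proof}

Finally, we show that the linear-size circuit for $\ol M$ cannot be replaced by one of depth two, whatever the choice of $M$.
We use a theorem of Yannakakis~\cite{Yan}: if the ones of a Boolean matrix can be partitioned into at most $m$ rectangles, where $m\ge2$, then its zeros can be partitioned into $2^{O(\log^2m)}$ rectangles.

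\begin{proposition}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $n$, with $T=2^{c\sqrt{\log n}}$.
If $\SUM_2(\ol A)\le nT$, then $\SUM(A)\le n^2/T$.
\end{proposition}

\begin{proof}
The circuit partitions the ones of $\ol A$ into rectangles $X\times Y$ with $\sum(|X|+|Y|)\le2nT$.
Call a rectangle \emph{large} if both its sides have at least $n/T^3$ elements.
There are at most $T^4$ large rectangles, and the others contain at most $2n^2/T^2$ entries in total.
We refer to these entries as \emph{holes}.
If $c$ is small enough, then by Yannakakis' theorem the entries outside the large rectangles can be partitioned into at most $\sqrt n$ rectangles.
The ones of $A$ are precisely the entries of these rectangles that are not holes.

For each of these rectangles, order its columns and build a balanced binary tree of sums over them, using $O(n)$ wires.
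A row of the rectangle that has $b$ holes consists of at most $b+1$ intervals of ones.
Each interval is a disjoint union of $O(\log n)$ subtrees, whose roots we wire to the output of that row.
This is a SUM-circuit for $A$, and its size is
\[
O\bigl((n^{3/2}+n^2/T^2)\log n\bigr)\le n^2/T. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{FGJKKK}
M.~Find, M.~G\"o\"os, M.~J\"arvisalo, P.~Kaski, M.~Koivisto and J.~H.~Korhonen.
Separating OR, SUM, and XOR circuits.
\emph{Journal of Computer and System Sciences}, 2016. arXiv:1304.0513.

\bibitem{Gav}
D.~Gavinsky.
The communication complexity of the inevitable intersection problem.
arXiv preprint, 2016.

\bibitem{GJ}
M.~G\"o\"os and T.~S.~Jayram.
A composition theorem for conical juntas.
\emph{Computational Complexity Conference}, 2016.

\bibitem{GJPW}
M.~G\"o\"os, T.~S.~Jayram, T.~Pitassi and T.~Watson.
Randomized communication vs.\ partition number.
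\emph{ICALP}, 2017.

\bibitem{GLMWZ}
M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson and D.~Zuckerman.
Rectangles are nonnegative juntas.
\emph{SIAM Journal on Computing}, 2016.

\bibitem{GPW}
M.~G\"o\"os, T.~Pitassi and T.~Watson.
Deterministic communication vs.\ partition number.
\emph{FOCS}, 2015.

\bibitem{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 1963.

\bibitem{JS}
S.~Jukna and I.~Sergeev.
Complexity of linear Boolean operators.
\emph{Foundations and Trends in Theoretical Computer Science} 9(1), 1--123, 2013.

\bibitem{JS21}
SUM-complexity gaps for matrices and their complements.
Online supplement to~\cite{JS}, February 2021.
\url{https://web.vu.lt/mif/s.jukna/Knizka/sum-gaps.html}.

\bibitem{Katz}
N.~H.~Katz.
On the CNF-complexity of bipartite graphs containing no squares.
\emph{Lithuanian Mathematical Journal}, 2012.

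\bibitem{KMMP}
A.~S.~Kulikov, I.~Mikhailin, A.~Mokhov and V.~Podolskii.
Complexity of linear operators.
\emph{ISAAC}, 2019.

\bibitem{Lup}
O.~B.~Lupanov.
On rectifier and switching-and-rectifier schemes.
\emph{Doklady Akademii Nauk SSSR}, 1956.

\bibitem{Meh}
K.~Mehlhorn.
Some remarks on Boolean sums.
\emph{Acta Informatica}, 1979.

\bibitem{Nec}
E.~I.~Nechiporuk.
On a Boolean matrix.
\emph{Systems Theory Research}, 1971.

\bibitem{Pip}
N.~Pippenger.
On another Boolean matrix.
\emph{Theoretical Computer Science}, 1980.

\bibitem{Ser}
I.~S.~Sergeev.
On relative OR-complexity of Boolean matrices and their complements.
arXiv:1407.4626, 2014.

\bibitem{Sie}
A.~Siegel.
On universal classes of extremely random constant-time hash functions.
\emph{SIAM Journal on Computing}, 2004.

\bibitem{Yan}
M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs.
\emph{Journal of Computer and System Sciences}, 1991.

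\end{thebibliography}

\end{document}
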